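\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\ep}{\epsilon}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cum}{Cum}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Hecke characters and integrality]{On the Hecke characters and the
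integrality of the colored HOMFLY and Kauffman polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Zheng expressed the colored HOMFLY polynomial of a closed
braid through Hecke characters and specialized Schur polynomials. We
show that the Labastida--Mari\~no--Ooguri--Vafa integrality already
holds for the characters, before any specialization. More generally,
it holds in the skein of the solid torus for every framed link. This
strengthens the recent theorem of Liu, Peng and Zhu for links in
$S^3$, and proves the conjecture of Lin and Zheng on torus links. Our
argument also applies to unoriented skeins, where it proves
Mari\~no's integrality conjecture for the colored Kauffman polynomial
of every link.
\end{abstract}
\maketitle

\section{Introduction}

Jones \cite{Jones} wrote the HOMFLY polynomial of a closed braid as a
weighted sum of characters of the Hecke algebra. Lin and Zheng
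\cite[Theorem 4.3]{LZ} did the same for arbitrary colors. Let the
components of the closure of a braid $\beta$ have writhes
$w_1,\dots,w_l$ and be colored by partitions
$\vl=(\lambda^1,\dots,\lambda^l)$. Let $b_\vl$ be the element of the
Hecke algebra obtained by cabling $\beta$ and inserting the
corresponding minimal projections. Up to a monomial, the colored
HOMFLY polynomial is
\begin{equation}\label{eqn:LZ}
  \sum_\lambda \zeta^\lambda(b_\vl)\,
  s_\lambda(q^{N-1},q^{N-3},\dots,q^{1-N}),
\end{equation}
where the $\zeta^\lambda$ are the irreducible characters. They
evaluated these characters for torus links, and conjectured that the
reformulated invariants of torus links are governed by a family of
palindromic integer Laurent polynomials \cite[Conjecture 6.2]{LZ}.

The Labastida--Mari\~no--Ooguri--Vafa (LMOV) conjecture \cite{OV,LMV}
is an integrality statement about the plethystic logarithm $\Log$ of
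the generating function of the colored HOMFLY polynomials. Liu and
Peng \cite{LP} treated links in $S^3$ with zero framing. Recently Liu,
Peng and Zhu \cite{LPZ} proved it for all framed links in $S^3$; they
also report a proof by Zhu for framed torus links. The analogue for
the colored Kauffman polynomial was conjectured by Mari\~no
\cite{Marino}. It has been tested on many examples
\cite{Marino,Stevan,Checks}, but to our knowledge it has remained
open, as has the conjecture of Lin and Zheng.

In this paper we prove that the integrality survives when the
arguments of the Schur polynomials in (\ref{eqn:LZ}) are replaced by
free variables $\y$. Put $z=q-q^{-1}$, let $\kappa_\lambda$ be twice
the sum of the contents of $\lambda$, and let $s_{\lambda;q}$ be the
image of $s_\lambda$ under the substitution
$p_n\mapsto(q^n-q^{-n})p_n$ of power sums. Then for every braid
\begin{equation}\label{eqn:intro}
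\begin{split}
  &\Log \sum_{\vl,\lambda} q^{-\sum_i w_i\kappa_{\lambda^i}}\,
  \zeta^\lambda(b_\vl)\, s_\lambda(\y)\prod_i s_{\lambda^i}(\x_i)\\
  &\qquad= z^{-2}\sum_{\vl,\lambda} g^\lambda_\vl\,
  s_{\lambda;q}(\y)\prod_i s_{\lambda^i;q}(\x_i)
  \quad\text{with}\quad g^\lambda_\vl\in\Z[z^2].
\end{split}
\end{equation}
This is a case of Theorem \ref{thm:main}, which covers every framed
oriented link in the solid torus. The LMOV property of the closure of
$\beta$ in $S^3$ involves only those $g^\lambda_\vl$ for which
$\lambda$ is a hook. The conjecture of Lin and Zheng involves the
other shapes as well, and it follows from (\ref{eqn:intro}). See
Theorem \ref{thm:torus}. We treat the Kauffman skein at the same time,
and so prove Mari\~no's conjecture for all links, colors and framings.
See Theorem \ref{thm:marino}.

The closest earlier work is \cite{LPZ}. As there, we cancel poles at
roots of unity by combining cumulants with congruence skein relations
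for power sum colors. In the oriented case such relations were
conjectured in \cite{CLPZ} and proved in \cite{LPZ}. The main new
ingredient here is a short structural proof of them, by a Mackey
decomposition of the cabled crossing and the norm map of the Hecke
algebra, which also yields their unoriented counterparts. No result of
\cite{LP} or \cite{LPZ} is assumed.

\section{Link invariants from the skein of the annulus}\label{sec:skein}

Put $\K=\C(q,a)$ and $\{n\}=q^n-q^{-n}$. Write $p_{n;q}=\{n\}p_n$, and
let $[2|n]$ be $1$ for even $n$ and $0$ for odd $n$. Links are framed,
lie in the thickened annulus, and are drawn with the blackboard
framing. The number of components of $L$ is $\#L$.

We use a parameter $\iota$, equal to $0$ for the oriented (HOMFLY)
theory and to $1$ for the unoriented (Kauffman) theory. The skein
relation is
\begin{equation}\label{eqn:skein}
  L_+-L_-=z(L_0-\iota L_\infty),
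\end{equation}
a positive curl equals $a$, and a trivial circle equals
$\iota+(a-a^{-1})/z$. For $\iota=1$ the four diagrams are named using
any auxiliary orientation, $L_0$ being the smoothing that respects it.
The skein $\CC$ of the annulus over $\K$ is a commutative algebra
under stacking. The standard embedding in $S^3$ gives a homomorphism
$\langle\,\cdot\,\rangle:\CC\to\K$. We write $L(u_1,\dots,u_l)$ for
the satellite of $L$ with decorations $u_i\in\CC$. The following five
facts are known.

1. For $\iota=0$, $\CC$ is the ring of symmetric functions in two
alphabets $\y,\bar\y$, which are exchanged by reversing orientation.
Its basis of colors $Q_{\lambda,\mu}$ consists of the universal
rational characters of $\mathrm{GL}$, and
$Q_\lambda:=Q_{\lambda,\emptyset}=s_\lambda(\y)$ \cite{HM,Koike}. For
$\iota=1$, $\CC$ is the ring of symmetric functions in $\y$, and the
colors $Q_\lambda$ are the universal orthogonal characters
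\cite{Wenzl,BB,KT}. In both cases
$\langle p_n\rangle=\iota+(a^n-a^{-n})/\{n\}$. Put
\[
  P_n=p_n(\y)-\iota[2|n],\qquad T_n=\{n\}P_n,
\]
and let a bar denote reversal of orientation. The Cauchy identities
for these characters read
\begin{align}
  \sum_\lambda Q_\lambda s_\lambda(\x)
  &=\exp\sum_{n\ge1}\frac1n\Big(P_np_n(\x)-\frac\iota2p_n(\x)^2\Big),
  \label{eqn:cauchy}\\
  \sum_{\lambda,\mu}Q_{\lambda,\mu}s_\lambda(\x)s_\mu(\x)
  &=\exp\sum_{n\ge1}\frac1n\Big((P_n+\bar P_n)p_n(\x)-p_n(\x)^2\Big).
  \label{eqn:cauchy2}
\end{align}
In particular $P_n=\sum_{j=0}^{n-1}(-1)^jQ_{(n-j,1^j)}$ in both
theories.

2. The skein of a ball with marked boundary points is free over
$\Z[a^{\pm1},z^{\pm1}]$. A basis is obtained by choosing a layered
tangle of unknotted arcs for each matching of the points (compatible
with the orientations if $\iota=0$). Switching and smoothing crossings
expresses a diagram with $c$ crossings through matchings with at most
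$c$ crossing pairs. Any basis element may be replaced by a diagram of
the same matching with the least number of crossings \cite{MW}.

The algebra of $n$-string tangles is the Hecke algebra for $\iota=0$
and the Birman--Murakami--Wenzl (BMW) algebra for $\iota=1$. Over $\K$
the latter is a sum of matrix algebras indexed by the partitions of
$n,n-2,\dots$ \cite{Wenzl}. Those of size less than $n$ make up the
ideal generated by the cap-cups, and the quotient by this ideal is the
Hecke algebra. In both theories a minimal projection of type $\lambda$
has closure $Q_\lambda$, and the full ribbon twist $\theta$ acts on it
by $\theta_\lambda=a^{|\lambda|}q^{\kappa_\lambda}$.

3. Let $A_r^\pm$ be the closure of
$(\sigma_1\cdots\sigma_{r-1})^{\pm1}$ with one additional curl of the
same sign. It has $r$ crossings. The Rosso--Jones formula says that
$A_r^\pm(f(\y))=\theta^{\pm1/r}f(y_1^r,y_2^r,\dots)$, where
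$\theta^{\pm1/r}$ multiplies $Q_\lambda$ by
$\theta_\lambda^{\pm1/r}$. See \cite{RJ}, \cite[Lemma 5.3]{LZ} and
\cite{CC}.

4. A meridian decorated by $P_n$, with linking number $\pm1$,
multiplies $Q_\lambda$ by
\begin{equation}\label{eqn:meridian}
  \langle P_n\rangle\pm\{n\}\sum_{(i,j)\in\lambda}
  \Big((aq^{2(j-i)})^{\pm n}-\iota(aq^{2(j-i)})^{\mp n}\Big).
\end{equation}
This is the formula for the colored Hopf link \cite{ML,MPS}.

5. By switching some of its crossings, any diagram in the annulus can
be made isotopic, up to curls, to a product of trivial circles, knots
$A_r^+$ and their reverses \cite{Turaev}.

\begin{lem}\label{lem:pattern}
Let $d\ge1$. Put $e=\iota\{d\}$ for odd $d$ and $e=0$ for even $d$.
Then
\[
  1\pm a^{\mp d}\sum_{r\ge1}\big(A_r^\pm(T_d)-e[2|r]\big)t^{dr}
\]
is the sum of the terms of degree divisible by $d$ in
\begin{equation}\label{eqn:pattern}
  \exp\sum_{n\ge1}\frac1n
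  \Big(\pm\{dn\}P_nt^n-\frac\iota2\{dn\}^2t^{2n}\Big).
\end{equation}
\end{lem}

\begin{proof}
Since $\kappa_{(n-j,1^j)}=n(n-1-2j)$, fact 3 gives
\[
  A_r^\pm(T_d)=a^{\pm d}\{d\}\sum_j(-1)^jq^{\pm d(dr-1-2j)}
  Q_{(dr-j,1^j)}+e[2|r].
\]
The specialization $p_k\mapsto u^k-u^{-k}$ sends
\begin{equation}\label{eqn:hook}
  s_{(n-j,1^j)}\mapsto(-1)^j(u-u^{-1})u^{n-1-2j}
\end{equation}
and kills all other nonconstant Schur functions. Apply it to
(\ref{eqn:cauchy}) with $u=q^{\pm d}$.
\end{proof}

\begin{lem}\label{lem:span}
\textup{(a)} Over $\Q[z^{2-\iota},a^{\pm1}]$, the elements $z^{\#L}L$
span the polynomial ring in the $T_n$ (and the $\bar T_n$ if
$\iota=0$).

\textup{(b)} Over $\Z[a^{\pm1}]((q))$, the links have the same span as
the symmetric functions with integer coefficients. Hence this span
contains every link decorated by colors $Q_\lambda$ or
$Q_{\lambda,\mu}$.
\end{lem}

\begin{proof}
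Use (\ref{eqn:skein}), fact 5 and induction on the number of
crossings. They show that over $\Z[z^{2-\iota},a^{\pm1}]$ the elements
$z^{\#L}L$ span the algebra generated by the $zA_r^+$ and their
reverses. Lemma \ref{lem:pattern} for $d=1$ is a triangular change of
generators between these and the $T_n$. As $\{n\}^2\in\Z[z^2]$, this
gives (a).

For $d=1$ and the upper sign, (\ref{eqn:pattern}) equals
\[
  \Big(\frac{1-q^2t^2}{1-t^2}\Big)^\iota\sum_{r\ge0}s_{(r);q}(\y)t^r.
\]
The substitution $p_n\mapsto\{n\}p_n$ is an automorphism of the ring
of symmetric functions over $\Z((q))$, because $z^{\pm1}\in\Z((q))$.
So the $s_{(r);q}$ generate that ring, and (b) follows.
\end{proof}

Finally, $\psi_n$ denotes the operation that raises $q$, $a$ and the
variables of all alphabets to the $n$-th power. The series $f=\Log Z$
is defined by $\log Z=\sum_{n\ge1}\frac1n\psi_nf$.

\section{Hecke algebras and cabled crossings}\label{sec:crossing}

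Fix a root of unity $q_0$ and let $d$ be the order of $q_0^2$. Let
$\CO\subset\K$ be the localization of $\C(a)[q]$ at $q=q_0$. Then
$\ep=\{d\}$ generates its maximal ideal, and $\{n\}$ is a unit when
$d\nmid n$. Let $e$ be as in Lemma \ref{lem:pattern}. A Laurent
polynomial in $q^d$ that is invariant under inversion is congruent
modulo $\ep^2$ to its value at $q_0^d=\pm1$. Since $q_0^d=-1$ for even
$d$, we get
\begin{equation}\label{eqn:qnumber}
  \frac{\{d^2n\}}{\{dn\}}\equiv(-1)^{(d-1)n}d,\qquad
  \frac{\{dn\}^2}{\ep^2}\equiv n^2\pmod{\ep^2}.
\end{equation}

For a diagram $L$ with $c(L)$ crossings, define
\[
  \Phi_d(L)=(-1)^{(d-1)c(L)}L(T_d,\dots,T_d).
\]
In particular $\Phi_1(L)=z^{\#L}L$. The parity of $c(L)$ is an
invariant of framed links and is additive over components. The map
$\Phi_d$ is analogous to the Chebyshev threading of Bonahon and Wong
\cite{BW}.

For a region $U$ of the thickened annulus, let $S(U)$ be the
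$\CO$-span of the elements $\Phi_1(L)$, $L\subset U$, in the skein
module of $U$ over $\K$. For the whole annulus we write $S$. By Lemma
\ref{lem:span}, $S$ is the polynomial ring over $\CO$ in the $T_n$
(and $\bar T_n$), and $\Phi_d(L)\in S(U)$ for $L\subset U$.

\begin{lem}\label{lem:initial}
Modulo $\ep^2S$ we have
\begin{equation}\label{eqn:initial}
  1\pm a^{\mp d}\sum_{r\ge1}\big(\Phi_d(A_r^\pm)-e[2|r]\big)s^r
  \equiv\exp\Big(\pm\sum_{n\ge1}\frac{T_{dn}s^n}n\Big).
\end{equation}
A curl of sign $\pm$ multiplies $\Phi_d(L)$ by $a^{\pm d}$ modulo
$\ep^2S$. On the trivial circle, $\Phi_d$ takes the value
$a^d-a^{-d}+e$, which is a unit of $\CO$.
\end{lem}

\begin{proof}
In (\ref{eqn:pattern}), the terms $\{dn\}^2$ vanish modulo $\ep^2$.
The terms $\{dn\}P_nt^n$ with $d\nmid n$ lie in $\ep S\,t^n$, and a
monomial of degree divisible by $d$ cannot contain exactly one of
them. Apply (\ref{eqn:qnumber}) to the remaining terms and put
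$s=(-1)^{d-1}t^d$. This gives (\ref{eqn:initial}). The statement on
curls is its coefficient of $s$. The value on the circle is
$\{d\}\langle P_d\rangle$.
\end{proof}

For the next two lemmas assume $d>1$, so that $z$ is a unit. Let $H_k$
be the Hecke algebra on $k$ strands over $\CO$, and put $H=H_d$. For
$k<d$ the reduction of $H_k$ modulo $\ep$ is split semisimple. So
$H_k$ is separable, that is, projective as a bimodule over itself.

For an $H$-bimodule $M$ that is free over $\CO$, put
$M_\K=\K\otimes M$ and consider the norm map
\[
  \Nm(x)=\sum_{w\in\Sigma_d}\sigma_w\,x\,\sigma_{w^{-1}},
  \qquad x\in M_\K,
\]
where $\sigma_w$ is the positive permutation braid. The bases
$(\sigma_w)$ and $(\sigma_{w^{-1}})$ are dual under the symmetrizing
trace of $H$, so $\Nm$ kills the commutator space $[H,M_\K]$. This is
the averaging operator familiar from Higman's criterion; see
\cite[Chapters 7 and 8]{GP}.

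Identify $H_\K/[H,H_\K]$ with the symmetric functions of degree $d$ by
$b\mapsto\hat b=\sum_\lambda\zeta^\lambda(b)s_\lambda$. By the
oriented case of Lemma \ref{lem:span}(a) and its proof, the image
$\Gamma$ of $H$ has the $\CO$-basis
$p_{\mu;q}=\prod_ip_{\mu_i;q}$, $\mu\vdash d$. Choose $\tau\in H$ with
$\hat\tau=p_{d;q}$, and put
\[
  \vartheta=\ep^{-2}\tau,\qquad\Gamma^*=\Gamma+\CO\hat\vartheta.
\]

\begin{lem}\label{lem:norm}
\textup{(a)} For $b\in H_\K$, we have $\Nm(b)\in H$ if and only if
$\hat b\in\Gamma^*$.

\textup{(b)} If $M$ is a projective bimodule, $x\in M_\K$ and
$\Nm(x)\in M$, then $x\in M+[H,M_\K]$.
\end{lem}

\begin{proof}
(a) The symmetrizing trace of $\Nm(b)b'$ is the trace of the linear
map $h\mapsto b'hb$ of $H_\K$. This is
$\sum_\lambda\zeta^\lambda(b)\zeta^\lambda(b')$, the Hall product of
$\hat b$ and $\hat b'$. So $\Nm(b)\in H$ exactly when $\hat b$ lies in
the lattice dual to $\Gamma$. The $p_{\mu;q}$ are orthogonal. The Hall
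square of $p_{\mu;q}$ is a positive integer times
$\prod_i\{\mu_i\}^2$, which is a unit for $\mu\ne(d)$ and is $\ep^2$
for $\mu=(d)$. Hence the dual lattice is $\Gamma^*$.

(b) The assertion passes to direct sums and summands, so we may take
$M=H\otimes H$. Modulo commutators $x=b\otimes1$, and then
$\Nm(x)=\sum_w\sigma_wb\otimes\sigma_{w^{-1}}$. The term $w=1$ shows
that $b\in H$.
\end{proof}

To bring $H$ into the unoriented theory, let $\pi$ be the central
idempotent of the BMW algebra on $d$ strands that selects the
partitions of size $d$. For $|\mu|<|\lambda|=d$ the difference
$\theta_\lambda-\theta_\mu$ is a unit of $\CO$, because $a$ is an
indeterminate. By the Chinese remainder theorem, $\pi$ is a polynomial
in the full twist with coefficients in $\CO$. Thus $\pi$ splits off a
copy of $H$ over $\CO$, and $1-\pi$ lies in the cap-cup ideal. In the
oriented theory, and on a single strand, put $\pi=1$. In both theories
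the closure of $\pi\tau$ is $T_d$.

Let $m\in\{1,d\}$. Let $\CT$ be the skein over $\CO$ of a ball with
four bundles of endpoints, numbered $1,2,3,4$ in cyclic order and of
sizes $d,m,d,m$. If $\iota=0$, bundles $1,4$ are incoming and bundles
$2,3$ are outgoing. Let $M\subset\CT$ be the image of the operator
that attaches $\pi$ to every bundle. It is a module over
$H_d\otimes H_m\otimes H_d\otimes H_m$.

Call a matching \emph{proper} if it pairs no two points of the same
bundle. Counting endpoints shows that the numbers $n_{uv}$ of pairs
between the bundles $u$ and $v$ of a proper matching are
\[
  n_{12}=n_{34}=i,\quad n_{14}=n_{23}=j,\quad
  n_{13}=d-i-j,\quad n_{24}=m-i-j
\]
for some $i,j\ge0$ with $i+j\le m$. If $\iota=0$, then $j=0$. Let
$D_{ij}\in M$ be the diagram made of bands of parallel strands of these
widths, in which only the bands $13$ and $24$ cross, as in a positive
crossing. Then $D_{00}$ is the cabled positive crossing $\chi_+$. Let
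$\chi_-$ be the cabled negative crossing, and put
$\xi=\chi_+-\chi_-$.

\begin{lem}\label{lem:mackey}
We have $M=\bigoplus M_{ij}$, where $M_{ij}$ is generated by $D_{ij}$
subject only to the relations that slide a braid along a band from one
end to the other. Put $M'=\bigoplus_{(i,j)\ne(0,0)}M_{ij}$. Then:
\begin{enumerate}
\item[(a)] $\xi\in M'$;
\item[(b)] $M'$ is projective over the algebra $H\otimes H$ of the
bundles $1$ and $3$;
\item[(c)] for $m=d$, each $M_{ij}$ other than $M_{00}$, $M_{d0}$,
$M_{0d}$ is projective over $H^{\otimes4}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that the proper matchings index a basis of $M$. Only
$\iota=1$ needs an argument. A layered tangle with an improper
matching begins, at some bundle, with a braid followed by a cap. So it
lies in the kernel of $\CT\to M$. Conversely, since $1-\pi$ lies in
the cap-cup ideal, every element of this kernel is a combination of
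diagrams with the following property: some bundle is cut off from the
others by an arc that meets the diagram in fewer points than the
bundle has. This property forces the matching to be improper, and it
is preserved by switching and smoothing crossings. So by fact 2 the
kernel is exactly the span of the improper basis elements.

The module presented by $D_{ij}$ and the sliding relations is spanned
over $\CO$ by the following diagrams. Insert a permutation braid in
each band, and attach at each bundle a permutation braid that shuffles
the bands ending there. In such a diagram two strands cross at most
once, and each proper matching of type $(i,j)$ occurs exactly once.
For all $(i,j)$ together these diagrams therefore form a basis of $M$.
This proves the decomposition and the presentation.

By (\ref{eqn:skein}), $\xi$ is a combination of diagrams with fewer
than $dm$ crossings. A matching of type $(0,0)$ has at least $dm$
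crossing pairs, so (a) follows from fact 2. Over the bundles $1$ and
$3$, the basis above shows that $M_{ij}$ is a direct sum of copies of
$H\otimes_{H_{d-i-j}}H$. For $i+j>0$ the algebra $H_{d-i-j}$ is
separable, which gives (b). Finally, $M_{ij}$ is induced from the
tensor product, over the bands, of the regular bimodules $H_{n_{uv}}$.
In (c) all the widths are less than $d$, so these bimodules are
projective.
\end{proof}

For $\iota=0$, parts (a) and (b) of the next proposition are the
crossing identities of \cite[Section 4]{LPZ}. Part (c) also follows
from the commutation relations of \cite{Morton,MPS}.

\begin{prop}\label{prop:crossing}
Let $d\ge1$. Let $L_+,L_-,L_0,L_\infty$ differ in a small ball, and let
$U$ be a regular neighborhood of the union of $L_+$ and this ball.

\textup{(a)} If the two strands belong to the same component, then
\[
  \Phi_d(L_+)-\Phi_d(L_-)\equiv\Phi_d(L_0)-e\,\Phi_d(L_\infty)
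  \pmod{\ep^2S(U)}.
\]

\textup{(b)} If they belong to different components, then
\[
  \Phi_d(L_+)-\Phi_d(L_-)\equiv
  d\ep^2\big(\Phi_d(L_0)-\iota\,\Phi_d(L_\infty)\big)
  \pmod{\ep^4S(U)}.
\]

\textup{(c)} If $L_+=L'\cup L''$ and the crossing is between the
sublinks $L'$ and $L''$, then switching it changes
$\Phi_d(L')\cup\Phi_1(L'')$ by an element of $\ep^2S(U)$.
\end{prop}

\begin{proof}
For $d=1$ these are restatements of (\ref{eqn:skein}). Let $d>1$.
Outside the ball, two cables join the four bundles in pairs. Closing
up along these cables, and adding the other components with their
decorations, gives a linear map from $M_\K$ to the skein of $U$ which
sends $M$ into $S(U)$. Each cable of width $d$ makes $M$ an
$H$-bimodule, and the closure map kills its commutators.

We begin with (c). Here $m=1$ and the wide cable joins the bundles $1$
and $3$. Since $\xi$ commutes with $H$, we have
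$\Nm(\vartheta\xi)=\Nm(\vartheta)\xi\in M'$. By Lemmas
\ref{lem:mackey}(b) and \ref{lem:norm}(b), the closure of
$\vartheta\xi$ lies in $S(U)$. This is (c).

Now let $m=d$, and use subscripts $1,2$ for the two cables. For a
direct summand $V$ of $M$, call $x\in V_\K$ \emph{good} if
\[
  \Nm_1(x)\in V+[H,V_\K]_2\quad\text{and}\quad
  \Nm_2(x)\in V+[H,V_\K]_1.
\]
Module homomorphisms, and in particular the projections to summands,
preserve goodness. We claim that the closure of a good $x\in M'_\K$
lies in
\begin{equation}\label{eqn:good}
  \ep^{-2}\big(\alpha\,\Phi_d(L_0)+\gamma\,\Phi_d(L_\infty)\big)+S(U),
\end{equation}
where $\alpha,\gamma\in\CO$ depend only on $x$ and on the pairing of
the bundles, and $\gamma=0$ if $\iota=0$.

It suffices to treat each summand $V=M_{ij}$. If $V$ is projective
over $H^{\otimes4}$, then $V/[H,V]_2$ is a projective bimodule for the
first cable. By Lemma \ref{lem:norm}(b) the closure of $x$ then lies
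in $S(U)$. The two remaining summands $M_{d0}$ and $M_{0d}$ close up
to cables of $L_0$ and $L_\infty$. If their two bands close up to one
component, then $V/[H,V]_2$ is the regular bimodule $H$, and the class
of $x$ lies in $\Gamma^*$ by Lemma \ref{lem:norm}(a). If they close up
to two components, then $V=H\otimes H$ with one regular bimodule for
each cable, and the class of $x$ lies in
\[
  (\Gamma^*\otimes\Gamma)\cap(\Gamma\otimes\Gamma^*)
  =\Gamma\otimes\Gamma+\CO\,\ep^{-2}\,\hat\tau\otimes\hat\tau.
\]
This proves the claim.

In case (a) take $x=\vartheta\xi$. Modulo the commutators of either
cable, $M_{00}$ is the regular bimodule for the other one. So
$\vartheta\chi_+$ is good. As $\xi$ satisfies the same sliding
relations as $\chi_+$, there is a homomorphism $M_{00}\to M'$ with
$\chi_+\mapsto\xi$. Hence $x$ is good, and (\ref{eqn:good}) gives
\[
  \Phi_d(L_+)-\Phi_d(L_-)\equiv
  \alpha\,\Phi_d(L_0)+\gamma\,\Phi_d(L_\infty)\pmod{\ep^2S(U)}
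\]
with constants independent of the link. To find them, let $L_\pm$ be
the closure of the two-strand braid $\sigma_1^{\pm1}$. By Lemma
\ref{lem:initial},
$\Phi_d(L_\pm)\equiv\frac12(T_{2d}\pm T_d^2)+a^{\mp d}e$. Thus
\[
  T_d^2-e(a^d-a^{-d})\equiv\alpha T_d^2+\gamma(a^d-a^{-d}+e)
  \pmod{\ep^2S},
\]
so $\alpha\equiv1$ and $\gamma\equiv-e$ modulo $\ep^2$.

In case (b) take $x=\vartheta_1\vartheta_2\xi$. Now each cable joins
opposite bundles, and $\xi$ commutes with both copies of $H$. Hence
$\Nm_1\Nm_2(x)=\Nm_2\Nm_1(x)\in M'$. By Lemma \ref{lem:mackey}(b) and
symmetry, $M'$ is a projective bimodule for either cable. So $x$ is
good by Lemma \ref{lem:norm}(b), and
\[
  \Phi_d(L_+)-\Phi_d(L_-)\equiv
  \ep^2\big(\alpha\,\Phi_d(L_0)+\gamma\,\Phi_d(L_\infty)\big)
  \pmod{\ep^4S(U)}
\]
with new constants independent of the link. Let $L_\pm$ be the core of
the annulus together with a meridian of linking number $\pm1$. Then
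$L_\mp$ is split, $L_0=A_1^\pm$ and $L_\infty=A_1^\mp$. The contents
of a hook $\lambda\vdash d$ are consecutive integers, so
\[
  \sum_{(i,j)\in\lambda}(aq^{2(j-i)})^{\pm d}
  =\frac{\{d^2\}}{\{d\}}\,\theta_\lambda^{\pm1}.
\]
By (\ref{eqn:meridian}) we obtain
\[
  \Phi_d(L_+)-\Phi_d(L_-)=\ep^2\frac{\{d^2\}}{\{d\}}
  \big(A_1^\pm(T_d)-\iota A_1^\mp(T_d)\big).
\]
With (\ref{eqn:qnumber}) and Lemma \ref{lem:initial}, this gives
$(\alpha-d)a^{\pm d}+(\gamma+\iota d)a^{\mp d}\equiv0$ modulo $\ep^2$
for both signs. Since $a^{2d}-a^{-2d}$ is a unit, $\alpha\equiv d$ and
$\gamma\equiv-\iota d$.
\end{proof}

\begin{cor}\label{cor:frob}
\textup{(a)} If $\iota=0$ or $d$ is odd, then
$\Phi_d(L)\equiv\psi_d\Phi_1(L)$ modulo $\ep^2S$ for every link $L$.

\textup{(b)} For every oriented link $L$, the values of
$\langle\Phi_d(L)\rangle$ in the two theories agree modulo $\ep$. They
agree modulo $\ep^2$ if $d$ is even.
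\end{cor}

\begin{proof}
In (a) we have $\psi_dT_n=T_{dn}$ and $\psi_d(\iota z)=e$. Modulo
$\ep^2S$, both sides obey the relation of Proposition
\ref{prop:crossing}(a) and are unchanged by switching crossings between
different components. Both are multiplicative. By Lemmas
\ref{lem:pattern} and \ref{lem:initial} they agree on curls, on the
trivial circle and on the $A_r^+$, hence also on their reverses. Now
use fact 5 and induction on the number of crossings.

For (b), note that $\langle S\rangle\subset\CO$. Modulo $\ep^2$, the
rules for crossings, curls and circles in the two theories differ only
by multiples of the constant $e$ of the unoriented theory. Use the
same induction in the plane.
\end{proof}

\section{Hecke characters and integrality in the solid torus}\label{sec:main}

We keep the notation of Section \ref{sec:crossing} and put
$\Theta(L)=\Phi_d(L)/(d\ep^2)$. Both $\Phi_d$ and $\Theta$ are
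extended linearly to formal combinations of links.

Let $u_1,\dots,u_m$ be skein elements supported in disjoint regions.
For $I\subset\{1,\dots,m\}$ let $u_I\in\CC$ be the union of the $u_i$
with $i\in I$. Their cumulant is the sum over set partitions
\[
  \Cum(u_1,\dots,u_m)=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!
  \prod_{I\in\Pi}u_I.
\]
As in \cite[Section 3]{LPZ}, we use two of its properties. First, it
vanishes when $m>1$ and $u_1$ lies above all the others, since then
$u_{I\cup\{1\}}=u_1u_I$ for $1\notin I$. Second, suppose that switching
a crossing changes $u_1\cup u_j$ by an element $v$ supported away from
the other $u_i$. Only the partitions with $1$ and $j$ in one block are
affected, so the cumulant changes by
$\Cum(v,u_2,\dots,\widehat{u_j},\dots,u_m)$.

\begin{lem}\label{lem:cumulant}
Let an oriented diagram be divided into sublinks $L_1,\dots,L_m$, some
of which may be empty.

\textup{(a)} If $u_1=\Phi_1(L_1)$ and each other $u_i$ is
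$\Phi_1(L_i)$ or $\Theta(L_i)$, then $\Cum(u_1,\dots,u_m)\in S$.

\textup{(b)} There are integer combinations of links
$C_\iota(L_1,\dots,L_m)$, independent of $q_0$, such that
\[
  \Cum(\Theta(L_1),\dots,\Theta(L_m))\equiv
  \Theta(C_\iota(L_1,\dots,L_m))\pmod S.
\]
After orientations are forgotten, the sum of $C_0$ over the $2^m$ ways
of reversing some of the $L_i$ equals $2C_1(L_1,\dots,L_m)$.
\end{lem}

\begin{proof}
We use induction on $m$. The case $m=1$ is clear, with $C_\iota=L_1$.
For $m>1$, lift $L_1$ above the other sublinks by switching crossings
one at a time, in an order that depends only on the unoriented
diagram. The final cumulant is zero. Each switch contributes a
cumulant with $m-1$ arguments, the first of which is the change $v$ of
some $u_1\cup u_j$.

In (a) we have $v\in S(U)$. This is trivial if $u_j=\Phi_1(L_j)$, and
otherwise it is Proposition \ref{prop:crossing}(c). So induction
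applies.

In (b), Proposition \ref{prop:crossing}(b) gives
\[
  v\equiv\pm\big(\Theta(L')-\iota\,\Theta(L'')\big)\pmod{S(U)},
\]
where $\pm$ is the sign of the crossing, $L'$ is the oriented smoothing
of $L_1\cup L_j$ and $L''$ is the other smoothing. The error
contributes an element of $S$ by (a). So we may define $C_\iota$ as
the sum, over the switches, of
$\pm(C_\iota(L',\dots)-\iota C_\iota(L'',\dots))$. This rule does not
involve $q_0$, and for $\iota=1$ it does not depend on orientations.
Of the four ways of keeping or reversing $L_1$ and $L_j$, two produce
$L'$ and its reverse with the sign $\pm$. The other two produce an
orientation of $L''$ and its reverse with the sign $\mp$. The last
assertion follows by induction.
\end{proof}

Let $\CL$ be a framed oriented link with components $K_1,\dots,K_l$ of
writhes $w_1,\dots,w_l$. Write $s_\vl=\prod_is_{\lambda^i}(\x_i)$ and
$s_{\vl;q}=\prod_is_{\lambda^i;q}(\x_i)$. In the theory $\iota$ define
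\begin{equation}\label{eqn:Z}
  Z_\iota=\sum_\vl(-1)^{\sum_iw_i|\lambda^i|}\,
  \CL(Q_{\lambda^1},\dots,Q_{\lambda^l})\,s_\vl.
\end{equation}
Let $F_\iota$ be the logarithm of the satellite of $\CL$ in which
$K_i$ is decorated by
\begin{equation}\label{eqn:decoration}
  \exp\sum_{n\ge1}(-1)^{w_in}\frac{T_n}{n\{n\}^2}\,p_{n;q}(\x_i).
\end{equation}
By (\ref{eqn:cauchy}),
\begin{equation}\label{eqn:ZF}
  \log Z_\iota=F_\iota-\frac\iota2\sum_{i,n}\frac{p_n(\x_i)^2}n.
\end{equation}
Define $F_\CR$ like $F_0$, with $T_n+\bar T_n$ in place of $T_n$, and
put
\[
  D=\langle F_1\rangle-\tfrac12\langle F_\CR\rangle.
\]

By the \emph{coefficients} of such a series we mean those of the
monomials in the $p_{n;q}(\x_i)$, $T_n$ and $\bar T_n$. The series is
\emph{regular} at $q_0$ if they all lie in $\CO$. By Lemma
\ref{lem:span}(a), the coefficients of $F_\iota$ lie in
\[
  R_\iota=\Q\big[z^{2-\iota},\,a^{\pm1},\,\{n\}^{-2}\ (n\ge1)\big],
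\]
and those of $D$ lie in $R_1$.

\begin{prop}\label{prop:poles}
\textup{(a)} The series $z^2F_0$ and $zD$ are regular at $q=\pm1$.

\textup{(b)} The series $F_0-\frac1d\psi_dF_0$ is regular at $q_0$.

\textup{(c)} If $d$ is odd, $D-\frac1d\psi_dD$ is regular at $q_0$. If
$d$ is even, $D$ itself is regular at $q_0$.
\end{prop}

\begin{proof}
Put $u_{i,n}=(-1)^{w_in}K_i(T_n)/(n\{n\}^2)$. The exponential formula
gives
\[
  F_\iota=\sum_{m\ge1}\frac1{m!}\sum_{(i_1,n_1),\dots,(i_m,n_m)}
  \Cum(u_{i_1,n_1},\dots,u_{i_m,n_m})
  \prod_{j=1}^mp_{n_j;q}(\x_{i_j}),
\]
where the arguments of a cumulant are placed in disjoint parallel
solid tori $U$. If $d\nmid n$, then $u_{i,n}\in S(U)$.

To treat $u_{i,dn}$, let $B_r$ be the closure of
$\sigma_1\cdots\sigma_{r-1}$. By Lemma \ref{lem:initial}, $T_{dn}$ is
congruent modulo $\ep^2S$ to the integer polynomial that expresses
$p_n$ through the complete symmetric functions $h_r$, evaluated at
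$h_r=\Phi_d(B_r)-ea^{-d}[2|r]$. Since $e^2\in\ep^2\CO$, this gives
\[
  T_{dn}\equiv\Phi_d(E_n)+ea^{-d}\Phi_d(E_n')\pmod{\ep^2S}.
\]
Here $E_n$ and $E_n'$ are integer combinations of closed braids,
independent of $q_0$ and $\iota$, whose numbers of strands have the
parity of $n$. Placing such a braid along $K_i$ changes the parity of
its number of crossings by $nw_i$. Together with (\ref{eqn:qnumber}),
this gives
\[
  u_{i,dn}\equiv\frac{(-1)^{w_in}}{n^3}
  \Big(\Theta(K_i(E_n))+ea^{-d}\,\Theta(K_i(E_n'))\Big)\pmod{S(U)}.
\]

Now expand the cumulants multilinearly. By Lemma
\ref{lem:cumulant}(a), those with an argument in $S(U)$ are regular.
Apply Lemma \ref{lem:cumulant}(b) to the others, and note that
$e^2\Theta(L)\in S$. Modulo regular series we obtain
\begin{equation}\label{eqn:polar}
\begin{gathered}
  F_0\equiv\Theta(G_0^{(d)}),\qquad
  F_\CR\equiv\Theta(G_\CR^{(d)}),\\
  F_1\equiv\Theta(G_1^{(d)})+ea^{-d}\,\Theta(G_2^{(d)}).
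\end{gathered}
\end{equation}
Each $G$ is a series in the $p_{n;q}(\x_i)$ whose terms are rational
combinations of links, and it is independent of $q_0$. The notation
$G^{(d)}$ means that $p_{n;q}(\x_i)$ is replaced by $p_{dn;q}(\x_i)$.
In $F_\CR$ every argument is summed with its reverse. So the last
assertion of Lemma \ref{lem:cumulant} gives $G_\CR=2G_1$ after
orientations are forgotten.

From (\ref{eqn:polar}) and Corollary \ref{cor:frob}(b), the series
$\ep^2F_0$ and $\ep D$ are regular at $q_0$, and so is $D$ when $d$ is
even. This proves (a) and the even case of (c).

Finally, let $F$ be $F_0$ or $F_\CR$, or $F_1$ if $d$ is odd. Write
(\ref{eqn:polar}) for $F$ at the root $q_0^d=\pm1$, whose square has
order one, and apply $\frac1d\psi_d$. This takes series regular at
$q_0^d$ to series regular at $q_0$. By Corollary \ref{cor:frob}(a), it
takes the right hand side to that of (\ref{eqn:polar}) at $q_0$, up to
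a regular series. So $F-\frac1d\psi_dF$ is regular at $q_0$. As
$\psi_d$ commutes with $\langle\,\cdot\,\rangle$, this proves (b) and
the odd case of (c).
\end{proof}

We come to the main result. Let $\CA$ be the ring of symmetric
functions in all our alphabets over $\Z[a^{\pm1}]((q))$, completed
with respect to the total degree in the $\x_i$.

\begin{thm}\label{thm:main}
For every framed oriented link $\CL$ in the solid torus, the HOMFLY
generating function $Z_0$ of \textup{(\ref{eqn:Z})} satisfies
\begin{equation}\label{eqn:main}
  \Log Z_0=z^{-2}\sum_{\vl,\lambda,\mu}g_\vl^{\lambda,\mu}\,
  s_{\lambda;q}(\y)\,s_{\mu;q}(\bar\y)\,s_{\vl;q},
  \qquad g_\vl^{\lambda,\mu}\in\Z[z^2,a^{\pm1}].
\end{equation}
For each $\vl$ only finitely many $g_\vl^{\lambda,\mu}$ are nonzero.
\end{thm}

\begin{proof}
Put $f=\Log Z_0$, so that $F_0=\sum_n\frac1n\psi_nf$. In each degree
in the $\x_i$ this is a finite recursion, so $f$ has finitely many
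terms of that degree. The ring $R_0$ is stable under every $\psi_n$,
hence it contains the coefficients of $f$.

We show by induction on the degree that the coefficients of $z^2f$ are
Laurent polynomials. Their only possible poles are at roots of unity
$q_0$. For $n>1$, the part of $\psi_nf$ of a given degree comes from a
lower degree of $f$, so it has denominator $\{n\}^2$. At $q_0=\pm1$
the claim thus follows from Proposition \ref{prop:poles}(a). For $d>1$
we have
\[
  f=\Big(F_0-\frac1d\psi_dF_0\Big)
  -\sum_{n>1,\ d\nmid n}\frac1n\psi_nf,
\]
which is regular at $q_0$ by Proposition \ref{prop:poles}(b). Hence
each $g_\vl^{\lambda,\mu}$ lies in $R_0\cap\Q[q^{\pm1},a^{\pm1}]$.

By Lemma \ref{lem:span}(b), $Z_0$ is an element of $\CA$ with constant
term $1$. So it is a product $\prod_v(1-v)^{-c_v}$ with integers
$c_v$, where $v$ runs over monomials in $q$, $a$ and the alphabets.
Therefore $f=\sum_vc_vv\in\CA$. The $s_{\lambda;q}$ form a basis of
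the symmetric functions over $\Z((q))$, so the Laurent polynomials
$g_\vl^{\lambda,\mu}$ have integer coefficients. It remains to note
that $\Z[q^{\pm1}]\cap\Q(z^2)=\Z[z^2]$.
\end{proof}

\begin{cor}\label{cor:braid}
Formula \textup{(\ref{eqn:intro})} holds for every braid $\beta$.
\end{cor}

\begin{proof}
The closure of $\beta$ decorated by the $Q_{\lambda^i}$ is
$\sum_\lambda\zeta^\lambda(b_\vl)s_\lambda(\y)$. Add curls to make all
writhes zero, apply Theorem \ref{thm:main}, and rescale $\x_i$ by
$a^{w_i}$. The rescaling commutes with $\Log$, and the resulting
series involves neither $a$ nor $\bar\y$.
\end{proof}

\begin{rem}
Applying $\langle\,\cdot\,\rangle$ to (\ref{eqn:main}) recovers the
framed LMOV theorem of \cite{LPZ}. Indeed, for a hook $\lambda$ the
value $\langle s_{\lambda;q}(\y)\rangle$ is (\ref{eqn:hook}) with
$u=a$, and for any other nonempty $\lambda$ it is zero. So this
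evaluation discards all the coefficients that are not indexed by
hooks.
\end{rem}

\section{Torus links}\label{sec:torus}

Let $W_\vl$ be the colored HOMFLY polynomial of the torus link
$T(rl,kl)$ with zero framing, where $r\ge1$ and $k\ne0$ are coprime.
We set $a=q^N$, which in the variables of \cite{LZ} is the
specialization $t^{1/2}=q^{-1}$, $\nu^{1/2}=q^{-N}$. Put
$\y_N=(q^{N-1},q^{N-3},\dots,q^{1-N})$ and $n=\sum_i|\lambda^i|$. The
following statement is Conjecture 6.2 of \cite{LZ}.

\begin{thm}\label{thm:torus}
For all $r,l\ge1$ there are polynomials
$g^\lambda_\vl(t)\in\Z[t^{\pm1}]$, invariant under $t\mapsto t^{-1}$
and independent of $k$ and $N$, such that
\[
  \Log\sum_\vl W_\vl\,s_\vl
  =\{k\}^{-2}\sum_\vl q^{-k(r-1)nN}\sum_{\lambda\vdash rn}
  g^\lambda_\vl(q^{2k})\,s_{\lambda;q^k}(\y_N)\,s_{\vl;q^k}.
\]
\end{thm}

\begin{proof}
Define integers $c^\lambda_\vl$ by
$\prod_is_{\lambda^i}(y_1^r,y_2^r,\dots)
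=\sum_\lambda c^\lambda_\vl s_\lambda(\y)$, and put
\[
  Y=\sum_\vl\sum_{\lambda\vdash rn}c^\lambda_\vl\,
  q^{\kappa_\lambda/r-r\sum_i\kappa_{\lambda^i}}\,s_\lambda(\y)\,s_\vl.
\]
For $\beta=(\sigma_1\cdots\sigma_{rl-1})^l$ every component has writhe
$r-1$, and \cite[Lemma 5.3]{LZ} gives
$\zeta^\lambda(b_\vl)=c^\lambda_\vl
q^{\kappa_\lambda/r-\sum_i\kappa_{\lambda^i}}$. So $\Log Y$ is the left
hand side of (\ref{eqn:intro}) for this braid. By Corollary
\ref{cor:braid} its coefficients $g^\lambda_\vl$ lie in $\Z[z^2]$,
which is the ring of palindromic integer Laurent polynomials in
$t=q^2$.

By \cite[Theorem 5.1]{LZ}, the series $\sum W_\vl s_\vl$ is obtained
from $Y$ by the simultaneous substitution
\[
  q\mapsto q^k,\qquad\y\mapsto\y_N,\qquad
  \x_i\mapsto q^{-k(r-1)N}\x_i.
\]
This substitution commutes with all the operations $\psi_j$, hence
with $\Log$. Applying it to (\ref{eqn:intro}) gives the theorem.
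\end{proof}

\begin{rem}
The polynomials tabulated in \cite[Examples 6.3--6.5]{LZ} also have
nonnegative coefficients. This is not part of the conjecture, and we do
not prove it.
\end{rem}

\section{On the Mari\~no conjecture}\label{sec:marino}

Let $\CL$ be a framed link in $S^3$ with $l$ components, drawn in the
annulus and oriented arbitrarily. The generating functions of its
colored Kauffman polynomials and of its composite HOMFLY polynomials
are $Z_\CG=\langle Z_1\rangle$ and
\[
  Z_\CR=\sum_{\vl,\vec\mu}(-1)^{\sum_iw_i(|\lambda^i|+|\mu^i|)}
  \big\langle\CL(Q_{\lambda^1,\mu^1},\dots,Q_{\lambda^l,\mu^l})
  \big\rangle\,s_\vl\,s_{\vec\mu}.
\]
Following \cite[Section 3.2]{Marino}, where $q$ and $a$ are called $t$
and $\nu$, define series $h$ and $g$ by
\begin{equation}\label{eqn:marino}
  \log Z_\CR=\sum_{n\ge1}\frac1n\psi_nh,\qquad
  \log Z_\CG-\frac12\log Z_\CR=\sum_{n\text{ odd}}\frac1n\psi_ng.
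\end{equation}
Mari\~no's reformulated invariants $\hat h_\vl$ and $\hat g_\vl$, for
tuples of nonempty partitions, are read off from
\[
  h=z^{-l}\sum_\vl\hat h_\vl\,s_{\vl;q},\qquad
  g=z^{-l}\sum_\vl\hat g_\vl\,s_{\vl;q}.
\]
His conjecture is the following statement. Its first half can also be
deduced from \cite{LPZ}; the half that concerns the Kauffman
polynomial is the second.

\begin{thm}\label{thm:marino}
For every framed link and all colors,
\[
  \hat h_\vl\in z^{l-2}\,\Z[z^2,a^{\pm1}],\qquad
  \hat g_\vl\in z^{l-1}\,\Z[z,a^{\pm1}].
\]
\end{thm}

To remove the factor $\frac12$ in (\ref{eqn:marino}) we need one more
known result. Reduction modulo $2$ makes sense in it by Lemma
\ref{lem:span}(b).

\begin{thm}[Morton--Ryder {\cite[Theorem 1]{MR}}]\label{thm:MR}
For every framed link and all partitions $\lambda^1,\dots,\lambda^l$,
the HOMFLY invariant
$\langle\CL(Q_{\lambda^1,\lambda^1},\dots,Q_{\lambda^l,\lambda^l})\rangle$
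is congruent modulo $2$ to the square of the Kauffman invariant
$\langle\CL(Q_{\lambda^1},\dots,Q_{\lambda^l})\rangle$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:marino}]
By (\ref{eqn:cauchy2}),
\begin{equation}\label{eqn:ZR}
  \log Z_\CR=\langle F_\CR\rangle-\sum_{i,n}\frac{p_n(\x_i)^2}n.
\end{equation}
Add to each $K_i$ a reversed parallel copy, carrying the same alphabet
$\x_i$. The series $F_0$ of this doubled link is $F_\CR$. The last sum
in (\ref{eqn:ZR}) contributes $-z^{-2}\sum_is_{(1);q}(\x_i)^2$ to $h$.
So the assertion on $\hat h_\vl$ follows from Theorem \ref{thm:main}
and (\ref{eqn:hook}).

By (\ref{eqn:ZF}) and (\ref{eqn:ZR}), the second series in
(\ref{eqn:marino}) is $D$. For odd $n$ we have $\{n\}\in\Z[z]$, so
$\psi_n$ preserves $R_1$. Hence the coefficients of $g$ lie in $R_1$.

We show by induction on the degree that the coefficients of $zg$ are
Laurent polynomials. In the degree considered, $\psi_ng$ has
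denominator $\{n\}$ for $n>1$. So $zg$ is regular at $q=\pm1$ by
Proposition \ref{prop:poles}(a). At a root $q_0$ with $d>1$ we have
\[
  g+\sum_{n>1\text{ odd},\ d\nmid n}\frac1n\psi_ng=
  \begin{cases}
    D-\frac1d\psi_dD,& d\text{ odd},\\
    D,& d\text{ even}.
  \end{cases}
\]
So $g$ is regular at $q_0$ by Proposition \ref{prop:poles}(c). This
proves that $z^{1-l}\hat g_\vl\in R_1\cap\Q[q^{\pm1},a^{\pm1}]$.

It remains to show that $g\in\CA$. By Lemma \ref{lem:span}(b), $Z_\CG$
and $Z_\CR$ lie in $\CA$. The HOMFLY polynomial is unchanged when all
orientations are reversed, so the terms $(\vl,\vec\mu)$ and
$(\vec\mu,\vl)$ of $Z_\CR$ are equal. Modulo $2$ only the terms with
$\vl=\vec\mu$ remain, and Theorem \ref{thm:MR} gives
$Z_\CR\equiv Z_\CG^2$ modulo $2\CA$. Therefore
\[
  \exp(2D)=Z_\CG^2/Z_\CR\in1+2\CA.
\]
Suppose that the part $g_{<k}$ of $g$ of degree less than $k$ lies in
$\CA$. Write it as $\sum_vc_vv$ with monomials $v$ and integers $c_v$.
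Then
\[
  \exp\Big(2\sum_{n\text{ odd}}\frac1n\psi_ng_{<k}\Big)
  =\prod_v\Big(\frac{1+v}{1-v}\Big)^{c_v}\in1+2\CA.
\]
The quotient of $\exp(2D)$ by this series again lies in $1+2\CA$, and
its part of degree $k$ is twice that of $g$. So the part of $g$ of
degree $k$ lies in $\CA$, and $g\in\CA$ by induction. Thus the Laurent
polynomials $z^{1-l}\hat g_\vl$ have integer coefficients. Since
$\Z[q^{\pm1}]\cap\Q(z)=\Z[z]$, the theorem follows.
\end{proof}

\begin{exam}
Let $\CL$ be the unknot with writhe $1$, and put
$\delta=(a-a^{-1})/z$. For the partitions $(1)$, $(2)$, $(1,1)$, the
Kauffman value of $\langle Q_\lambda\rangle$ exceeds the HOMFLY value
by $1$, $\delta$, $\delta$ respectively. Moreover
$\langle Q_{(1),(1)}\rangle=\delta^2-1$. Hence
\[
  g=-a\,s_{(1)}+a^2\delta\big((q^2-1)s_{(2)}+(q^{-2}-1)s_{(1,1)}\big)
  +\cdots.
\]
The expression in the large parentheses is $s_{(2);q}$. So
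$\hat g_{(1)}=-a$, $\hat g_{(2)}=a^3-a$ and $\hat g_{(1,1)}=0$.
\end{exam}

\end{document}
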